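# A short proof of the moment bounds for equal-weight approximation of probability measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger proved bounds on how well a probability measure on $\mathbb R^d$ with a finite $q$-th moment can be approximated in the Wasserstein distance $W_p$ by $N$ atoms of equal weight. We give a short, self-contained proof for all $0<p<q\le\infty$. A pigeonhole argument bounds the error by a single integral, and Hölder's inequality then gives all the rates at once. The little-$o$ statement and the weak-moment version follow from the same integral. We also show that the logarithms in the critical case are necessary when $q<\infty$, a question Seeger left open.

## 1. Introduction

Let $d,N\ge1$ be integers, let $0<p<\infty$, and let $\mu$ be a Borel probability measure on $\mathbb R^d$ with finite $p$-th moment. Put
$$
e_N(\mu)=\inf_{x_1,\dots,x_N\in\mathbb R^d}W_p\Big(\mu,\frac1N\sum_{k=1}^N\delta_{x_k}\Big),
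$$
where $W_p^p$ is the infimum of $\int|x-y|^p\,d\gamma$ over all couplings $\gamma$ of the two measures.

These couplings are exactly the measures $\sum_k\mu_k\otimes\delta_{x_k}$, where $\mu=\mu_1+\dots+\mu_N$ and each *piece* $\mu_k$ is a nonnegative measure of mass $1/N$. (If a point is repeated, share the mass sent to it equally among its copies.) Thus
$$
e_N(\mu)^p=\inf\sum_{k=1}^N\int|x-x_k|^p\,d\mu_k, \tag{1}
$$
where the infimum is over all such points and pieces.

Write
$$
m_q(\mu)=\Big(\int|x|^q\,d\mu\Big)^{1/q},\qquad
m_\infty(\mu)=\sup_{x\in\operatorname{supp}\mu}|x|,\qquad
m_{q,\mathrm w}(\mu)=\sup_{\lambda>0}\lambda\,\mu(|x|\ge\lambda)^{1/q}.
$$

**Theorem 1** (Seeger [11]). *Let $0<p<q\le\infty$, and define $s$ by $\frac1s=\frac1p-\frac1q$. There is a constant $C=C(d,p,q)$ for which the following hold.*

**(a)** *If $m_q(\mu)<\infty$, then for all $N\ge1$,*
$$
e_N(\mu)\le C\,m_q(\mu)\times
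\begin{cases}
N^{-1/s}, & d<s,\\
N^{-1/d}\,(\log(1+N))^{1/d}, & d=s,\\
N^{-1/d}, & d>s.
\end{cases}
$$

**(b)** *If in addition $q<\infty$ and $d<s$, then $N^{1/s}e_N(\mu)\to0$ as $N\to\infty$.*

**(c)** *If $q<\infty$, then (a) holds with $m_{q,\mathrm w}$ in place of $m_q$, provided the exponent of the logarithm is changed from $1/d$ to $1/p$.*

Parts (a) and (b) are the main theorem of [11], Theorem 1.1 there. Part (c) is its Theorem 1.2.

### Previous results

For bounded support, Mérigot and Mirebeau [9, Section 3] (for $p=2$) and Chevallier [4] (for $p\ge1$) proved (a) by a greedy argument that removes one piece of mass $1/N$ at a time. Chevallier treated unbounded support by truncating at a single radius. This raises the bounded-support rate to the power $1-p/q$, which falls short of (a) when $d\ge p$.

Quattrocchi [10, Theorem 1.7] proved (a) for $p\ge1$ and $d>s$. In dimension one, Xu and Berger [12] and Bencheikh and Jourdain [1] obtained detailed results using quantile functions. For $p\ge1$ and $N$ a power of two, Boedihardjo [2, Theorem 1.3] bounded $e_N^p$ by a dyadic sum involving unconstrained quantization errors.

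To my knowledge, the only previous proof of the full theorem is Seeger's. It starts from the multiscale transport inequality of Dereich, Scheutzow and Schottstedt [5] and Fournier and Guillin [6], which involves a sum over dyadic shells, scales and cubes. It then cuts off the distant shells and rounds the masses of the cubes consistently across scales. Finally it chooses a depth in each shell, separately for $d<p$, $d=p$ and $d>p$, and sums the errors.

Seeger also showed that the rates are optimal when $d\ne s$, and left open whether the logarithms are needed when $d=s$.

### What is new

We use the greedy argument of [9, 4] with one change: *each step searches inside its own radius, chosen to capture at least half of the remaining mass.* This gives the inequality below.

For $0<t<1$, define
$$
R(t)=\min\{r\ge0:\ \mu(|x|>r)\le t\},\qquad w_N(t)=\lceil Nt\rceil^{-1/d}.
$$
The minimum exists because $r\mapsto\mu(|x|>r)$ is right-continuous and tends to $0$. The function $R$ is nonincreasing, and $R(t)>r$ if and only if $t<\mu(|x|>r)$. So $R$ has the same distribution under Lebesgue measure as $|x|$ has under $\mu$. In particular $\|R\|_q=m_q(\mu)$, where $\|\cdot\|_q$ denotes the (quasi-)norm of $L^q(0,1)$.

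**Theorem 2.** *For every $0<p<\infty$, every $\mu$ with finite $p$-th moment, and every $N\ge1$,*
$$
e_N(\mu)\le K\,\|R\,w_N\|_p,\qquad K=2^{1+1/p}\sqrt d .
$$

We prove Theorem 2 in Section 2 and deduce Theorem 1 in Section 3. These two sections use no result from the literature. They need no multiscale inequality, no rounding and no choice of depths. The three regimes appear only at the end, in the size of the sum $\sum_{k\le N}k^{-s/d}$.

The proof also gives slightly more than Theorem 1. The constant is explicit, the same $N$ points work for all $p$ and $q$, and the little-$o$ improvement extends to $d=s$. Section 4, which is not needed for Theorem 1, settles the question about the logarithms.

## 2. Proof of Theorem 2

For $1\le k\le N$, let $I_k=\big(\frac{k-1}{2N},\frac k{2N}\big]$. We remove pieces $\mu_N,\mu_{N-1},\dots,\mu_1$ from $\mu$ in that order, and choose points $x_k$ such that
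$$
\int|x-x_k|^p\,d\mu_k\le K^p\int_{I_k}(R\,w_N)^p\,dt. \tag{2}
$$
The intervals $I_k$ are disjoint, so summing (2) and using (1) proves the theorem.

**The pieces with $k\ge2$.** Let $\nu\le\mu$ be the measure that remains before $\mu_k$ is removed. It has mass $k/N$. Put
$$
r=R\Big(\frac k{2N}\Big),\qquad n=\big\lfloor (k/2)^{1/d}\big\rfloor\ge1 .
$$
Since $\nu(|x|>r)\le\mu(|x|>r)\le\frac k{2N}$, we have
$$
\nu\big([-r,r]^d\big)\ge\frac k{2N}\ge\frac{n^d}N .
$$
Cover $[-r,r]^d$ by $n^d$ closed cubes of side $2r/n$ (single points if $r=0$). One of them, $Q$, has $\nu(Q)\ge1/N$. Let $x_k$ be its centre, and remove the piece
$$
\mu_k=\frac{\nu|_Q}{N\,\nu(Q)}\le\nu .
$$

To check (2), let $t\in I_k$. Then $r\le R(t)$. Also $(2n)^d$ is an integer with $(2n)^d\ge(n+1)^d>k/2\ge Nt$, so $1/n\le2w_N(t)$. Since $I_k$ has length $\frac1{2N}$,
$$
\int|x-x_k|^p\,d\mu_k\le\frac1N\Big(\frac{\sqrt d\,r}{n}\Big)^p\le2\,(2\sqrt d)^p\int_{I_k}(R\,w_N)^p\,dt,
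$$
which is (2).

**The last piece.** Let $\mu_1\le\mu$ be what is left, of mass $1/N$, and take $x_1=0$. For every $r\ge0$,
$$
\mu_1(|x|>r)\le\min\Big\{\frac1N,\ \mu(|x|>r)\Big\}=\operatorname{Leb}\Big\{t\in\Big(0,\frac1N\Big):R(t)>r\Big\}.
$$
Integrate against $p\,r^{p-1}dr$ and use that $R$ is nonincreasing:
$$
\int|x|^p\,d\mu_1\le\int_0^{1/N}R^p\,dt\le2\int_{I_1}R^p\,dt .
$$
Since $w_N=1$ on $I_1$ and $K^p\ge2$, this gives (2) for $k=1$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

**(a)** Apply Hölder's inequality to $R^p$ and $w_N^p$, with the conjugate exponents $q/p$ and $s/p$. Theorem 2 gives
$$
e_N(\mu)\le K\,m_q(\mu)\,\sigma_N,\qquad\text{where}\quad
\sigma_N=\|w_N\|_s=\Big(\frac1N\sum_{k=1}^Nk^{-s/d}\Big)^{1/s}.
$$
The sum is comparable to $1$ if $d<s$, to $\log(1+N)$ if $d=s$, and to $N^{1-s/d}$ if $d>s$. These are the three stated rates.

**(b)** Let $q<\infty$ and $d\le s$, so that $N^{-1/d}=o(\sigma_N)$. Fix $0<\delta<1$. Use Hölder's inequality on $(0,\delta)$, and the bound $w_N\le(N\delta)^{-1/d}$ on $[\delta,1)$:
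$$
\|R\,w_N\|_p^p\le\|R\,\mathbf 1_{(0,\delta)}\|_q^p\,\sigma_N^p+(N\delta)^{-p/d}\,\|R\|_p^p .
$$
Hence $\limsup_N e_N(\mu)/\sigma_N\le K\|R\,\mathbf 1_{(0,\delta)}\|_q$. The right side tends to $0$ with $\delta$, because $R\in L^q$. So $e_N(\mu)=o(\sigma_N)$, which for $d<s$ is (b).

**(c)** Let $M=m_{q,\mathrm w}(\mu)$. The definitions give $R(t)\le Mt^{-1/q}$. Substituting $u=Nt$ and using $1-p/q=p/s$, we get
$$
\|R\,w_N\|_p^p\le M^pN^{-p/s}\int_0^Nu^{p/s-1}\lceil u\rceil^{-p/d}\,du
\le M^pN^{-p/s}\Big(\frac sp+\int_1^Nu^{p/s-p/d-1}\,du\Big).
$$
The last integral is bounded if $d<s$, equals $\log N$ if $d=s$, and is $O(N^{p/s-p/d})$ if $d>s$. Theorem 2 now gives (c). $\qquad\blacksquare$

## 4. The logarithms in the critical case

**Theorem 3.** *Let $0<p<q<\infty$ and $\frac1d=\frac1p-\frac1q$. There are a constant $c=c(d,p,q)>0$ and a probability measure $\pi$ with $m_{q,\mathrm w}(\pi)=1$ such that, for all $N\ge2$,*
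$$
\sup_{m_q(\mu)\le1}e_N(\mu)\ge c\,N^{-1/d}(\log N)^{1/d}
\qquad\text{and}\qquad
e_N(\pi)\ge c\,N^{-1/d}(\log N)^{1/p}.
$$

Thus both logarithmic factors in Theorem 1 are sharp when $q<\infty$. The supremum in the first bound cannot be replaced by a single measure, because $e_N(\mu)=o(\sigma_N)$ for each fixed $\mu$, as shown in Section 3.

*Proof.* We begin with a lower bound valid for any $\mu$. With $B(x,r)$ the open ball, put
$$
\rho(x)=\max\Big\{r\ge0:\ \mu(B(x,r))\le\frac1{2N}\Big\}.
$$
This is the pseudo-distance to a measure used in [3]. It is $1$-Lipschitz, since $B(y,r-|x-y|)\subset B(x,r)$.

Take any points and pieces as in (1), and let $c_k=\int|x-x_k|^p\,d\mu_k$. At least half of the mass of $\mu_k$ lies outside $B(x_k,\rho(x_k))$, so $\rho(x_k)^p/N\le2c_k$. Integrating
$$
\rho(x)^p\le2^p\big(\rho(x_k)^p+|x-x_k|^p\big)
$$
against $\mu_k$ therefore gives $\int\rho^p\,d\mu_k\le3\cdot2^pc_k$. Summing over $k$ and taking the infimum, we obtain
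$$
\int\rho^p\,d\mu\le3\cdot2^p\,e_N(\mu)^p. \tag{3}
$$

Let $\pi$ have density $b|x|^{-d-q}\mathbf 1_{\{|x|\ge1\}}$, where $b$ is the normalizing constant. Then $\pi(|x|\ge\lambda)=\lambda^{-q}$ for $\lambda\ge1$, so $m_{q,\mathrm w}(\pi)=1$. The set $A=\{1\le|x|\le N^{1/q}\}$ satisfies
$$
\pi(A)=1-\frac1N\ge\frac12,\qquad\int_A|x|^q\,d\pi=\log N .
$$
Let $\mu$ be either $\pi$ or $\pi_N=\pi|_A/\pi(A)$. In both cases $\pi|_A\le\mu\le2\pi$.

For $x\in A$ and $0<a\le\frac12$, the radius $r=aN^{-1/d}|x|^{1+q/d}$ is at most $|x|/2$. With $\omega_d$ the volume of the unit ball, it follows that
$$
\mu(B(x,r))\le2b\,(|x|/2)^{-d-q}\,\omega_dr^d=\frac{2^{1+d+q}\,b\,\omega_d\,a^d}{N}.
$$
Fix $a=a(d,q)$ so small that this is at most $\frac1{2N}$. Then $\rho(x)\ge r$. The critical relation says that $p(1+q/d)=q$, so (3) yields
$$
3\cdot2^p\,e_N(\mu)^p\ge a^pN^{-p/d}\int_A|x|^q\,d\pi=a^pN^{-p/d}\log N .
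$$

Taking $\mu=\pi$ proves the second bound. For the first, take $\mu=\pi_N$ and dilate it by the factor $1/m_q(\pi_N)$. The resulting measure has $m_q=1$, and its error is $e_N(\pi_N)/m_q(\pi_N)$. Since $m_q(\pi_N)\le(2\log N)^{1/q}$ and $\frac1p-\frac1q=\frac1d$, the first bound follows. $\qquad\blacksquare$

**Remark.** In the remaining critical case, $q=\infty$ and $p=d$, the logarithm can be removed. This follows from the known device of sorting along a Hilbert curve, which was used for Wasserstein bounds on resampling by Li, Wang, Deng and Liu [8]. We claim no novelty here and include the argument for completeness.

Let $r=m_\infty(\mu)$. The Hilbert curve maps $[0,1]$ onto $[0,1]^d$ and is $1/d$-Hölder with constant $2\sqrt{d+3}$ [7, Theorem 2.1 of the arXiv version]. Rescaling gives a surjection $H:[0,1]\to[-r,r]^d$ with
$$
|H(u)-H(v)|\le L|u-v|^{1/d},\qquad L=4r\sqrt{d+3}.
$$
Its right inverse $g(x)=\min H^{-1}(x)$ is Borel, since $\{g\le u\}=H([0,u])$ is compact. Let $F:[0,1]\to[0,1]$ be a nondecreasing quantile function of the image of $\mu$ under $g$. For $t$ uniform on $(0,1)$, the point $H(F(t))$ has law $\mu$. Coupling it with $H(F(\lceil Nt\rceil/N))$ gives
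$$
e_N(\mu)^d\le\frac{L^d}N\sum_{k=1}^N\Big(F\big(\tfrac kN\big)-F\big(\tfrac{k-1}N\big)\Big)\le\frac{L^d}N .
$$
So in the critical case a logarithm is needed exactly when $q<\infty$.

## References

[1] O. Bencheikh and B. Jourdain, *Approximation rate in Wasserstein distance of probability measures on the real line by deterministic empirical measures*, J. Approx. Theory 274 (2022). arXiv:2012.09729.

[2] M. T. Boedihardjo, *Optimality of empirical measures as quantizers*, arXiv:2508.02615 (2025).

[3] F. Chazal, D. Cohen-Steiner and Q. Mérigot, *Geometric inference for probability measures*, Found. Comput. Math. 11 (2011), 733–751.

[4] J. Chevallier, *Uniform decomposition of probability measures: quantization, clustering and rate of convergence*, J. Appl. Probab. 55 (2018), 1037–1045. arXiv:1801.02871.

[5] S. Dereich, M. Scheutzow and R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. Henri Poincaré Probab. Stat. 49 (2013), 1183–1203.

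[6] N. Fournier and A. Guillin, *On the rate of convergence in Wasserstein distance of the empirical measure*, Probab. Theory Related Fields 162 (2015), 707–738.

[7] Z. He and A. B. Owen, *Extensible grids: uniform sampling on a space filling curve*, J. R. Stat. Soc. Ser. B 78 (2016), 917–931. arXiv:1406.4549.

[8] Y. Li, W. Wang, K. Deng and J. S. Liu, *Stratification and optimal resampling for sequential Monte Carlo*, Biometrika 109 (2022), 181–194.

[9] Q. Mérigot and J.-M. Mirebeau, *Minimal geodesics along volume-preserving maps, through semidiscrete optimal transport*, SIAM J. Numer. Anal. 54 (2016), 3465–3492. arXiv:1505.03306.

[10] F. Quattrocchi, *Asymptotics for optimal empirical quantization of measures*, arXiv:2408.12924 (2024).

[11] B. Seeger, *Error estimates for deterministic empirical approximations of probability measures*, arXiv:2510.03451 (2025).

[12] C. Xu and A. Berger, *Best finite constrained approximations of one-dimensional probabilities*, J. Approx. Theory 244 (2019), 1–36.
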